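\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\cc}{\Sub^{cc}_\infty(G\curvearrowright S)}
\newcommand{\por}{\Sub^{por}(G\curvearrowright S)}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{Exponential subgroup mixing in groups acting on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hull, Minasyan and Osin proved that suitable random walks on an acylindrically hyperbolic group mix the conjugation action on the closure of the space of infinite index convex cocompact subgroups. We characterize the mixing measures among all measures whose walk can reach a loxodromic WPD element, and among all measures when the group is hyperbolic. No moment or symmetry condition is needed, and the mixing is exponential. We extend the theorem to a larger space of subgroups, defined without convexity or properness, and, for torsion-free subgroups, to actions without WPD elements. We also construct a hyperbolic group showing that it does not extend to all subgroups with proper limit set.
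\end{abstract}

\maketitle

\section{Introduction}

We work with countable groups only. The set $\Sub(G)$ of subgroups of a group $G$ is closed in $2^G$, and conjugation makes it a compact $G$-space. Hull, Minasyan and Osin \cite{HMO} showed that random walks mix a natural part of this space when $G$ is acylindrically hyperbolic. We investigate which random walks do so, how quickly, and how large that part can be taken. We first fix the terminology.

\subsection{Topological \texorpdfstring{$\mu$}{mu}-mixing and its rate}
Let $G$ act on a space $X$ by homeomorphisms, and put $N(U,V)=\{g\in G\mid gU\cap V\neq\emptyset\}$. For a probability measure $\mu\in\Prob(G)$, let $w_n$ be the product of $n$ independent $\mu$-distributed elements. We write $\Gamma_\mu$ for the submonoid and $G_\mu$ for the subgroup generated by the support of $\mu$. The measure has \emph{generating support} if $\Gamma_\mu=G$.

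Following \cite{HMO}, the action is \emph{topologically $\mu$-mixing} if $\PP(w_n\in N(U,V))\to1$ for all non-empty open $U,V\subseteq X$. Such an action is \emph{highly topologically transitive}, that is, topologically transitive on every power $X^k$. We shall obtain the following stronger property.

\begin{defn}
The action is \emph{exponentially $\mu$-mixing} if, for all non-empty open $U,V\subseteq X$, there are $M,c>0$ such that
\[
\PP\big(aw_nb\notin N(U,V)\big)\le Me^{-cn}\qquad\text{for all } n\in\mathbb N \text{ and } a,b\in G.
\]
\end{defn}

By the Borel--Cantelli lemma, almost every trajectory then eventually stays in $N(U,V)$. A faster rate cannot be expected: if $U\cap V=\emptyset$ and $\mu$ is symmetric, the event $w_{2n}=1$ already has probability at least $\mu^{*2}(1)^n$.

\subsection{Groups acting on hyperbolic spaces}
Let $G$ act isometrically on a hyperbolic geodesic space $S$. The action is \emph{partially WPD} if some element is loxodromic and WPD. A subgroup is \emph{convex cocompact} if it is finitely generated and its orbit maps are quasi-isometric embeddings. The set of such subgroups of infinite index is denoted by $\cc$.

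Suppose that $G$ is not virtually cyclic, has no non-trivial finite normal subgroups, and that the action is partially WPD. The main result of \cite{HMO} (Theorems 1.3 and 6.9 there) states that the action on $\overline{\cc}$ is topologically $\mu$-mixing whenever the support of $\mu$ is generating and bounded in $S$. High topological transitivity was obtained independently by Azuelos and Gaboriau \cite{AG} for hyperbolic groups and for certain groups acting on trees. Our first theorem replaces these sufficient conditions by an exact criterion.

\begin{thm}\label{thm:criterion}
Let $G$ be a non-virtually-cyclic group acting on a hyperbolic space $S$, and let $\mu\in\Prob(G)$ be any measure such that $\Gamma_\mu$ contains a loxodromic WPD element. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item The action of $G$ on $\overline{\cc}$ is topologically $\mu$-mixing.
\item This action is exponentially $\mu$-mixing.
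\item Every non-trivial $H\in\cc$ has infinitely many $G_\mu$-conjugates.
\item No finite index subgroup of $G_\mu$ lies in a member of $\cc$ or centralizes a non-trivial element of $G$.
\end{enumerate}
\end{thm}

When $G_\mu=G$, condition (d) says exactly that $G$ has no non-trivial finite normal subgroups \cite[Theorem 2.35]{DGO}. Thus the theorem of \cite{HMO} holds, at an exponential rate, for every measure with generating support. The hypothesis on $\Gamma_\mu$ cannot be dropped in general (Example \ref{ex:elliptic}), but for hyperbolic groups it disappears.

\begin{cor}\label{cor:hyp}
Let $G$ be a non-elementary hyperbolic group without non-trivial finite normal subgroups, and let $\mu\in\Prob(G)$ be arbitrary. The action on the closure of the set of infinite index quasi-convex subgroups is topologically $\mu$-mixing if and only if none of these subgroups contains the support of $\mu$. In that case it is exponentially $\mu$-mixing.
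\end{cor}

Next we enlarge the space. Fix $s\in S$. We call $H\leqslant G$ \emph{porous} if for every $r$ there is a finite set $F\subseteq G$ such that, for every $g\in G$, some point of $gFs$ is at distance at least $r$ from all geodesics with endpoints in $Hs$. Let $\por$ be the set of porous subgroups. It is closed under taking subgroups and contains all subgroups with bounded orbits. For the actions considered in \cite{HMO}, it contains $\cc$ and, in the relatively hyperbolic case, all relatively quasi-convex subgroups of infinite index (Remark \ref{rem:examples}). For instance, in a mapping class group acting on the curve complex all reducible subgroups are porous, while no limit of convex cocompact subgroups contains a Dehn twist.

\begin{thm}\label{thm:porous}
Let $G$ be a non-virtually-cyclic group without non-trivial finite normal subgroups, with a partially WPD action on a hyperbolic space $S$. Put $X=\overline{\por}$.
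\begin{enumerate}[\rm (a)]
\item The action on $X$ is exponentially $\mu$-mixing for every $\mu$ with generating support.
\item Suppose that $G\curvearrowright S$ is acylindrical and that $\mu$ has finite symmetric support. If $G_\mu$ is porous, the action on $X$ is not topologically $\mu$-mixing. Otherwise it is exponentially $\mu$-mixing.
\end{enumerate}
\end{thm}

For finitely generated groups with infinitely many ends, and for locally quasi-convex hyperbolic groups, $X$ is the space of all subgroups of infinite index. So Theorem \ref{thm:porous} also strengthens \cite[Corollaries 1.4 and 1.6]{HMO}.

In the absence of torsion, the WPD hypothesis is not needed. Below, $\Lambda(H)\subseteq\partial S$ denotes the limit set of $H$.

\begin{thm}\label{thm:noWPD}
Let $G$ be any group with a non-elementary action on a hyperbolic space. For every $\mu$ with generating support, the action of $G$ on the closure of the set of torsion-free convex cocompact subgroups $H$ with $\Lambda(H)\ne\Lambda(G)$ is exponentially $\mu$-mixing.
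\end{thm}

For Baumslag--Solitar groups acting on their trees and measures with bounded support, topological $\mu$-mixing on this space is due to Bontemps \cite[Theorem 1.2]{Bon}.

It is natural to ask whether porosity can be weakened to the condition $\Lambda(H)\neq\Lambda(G)$. The answer is negative, even for simple random walks on hyperbolic groups.

\begin{thm}\label{thm:counter}
There exist a non-elementary torsion-free hyperbolic group $G$ and a finitely generated subgroup $H$ with $\Lambda(H)\ne\partial G$ such that the following hold.
\begin{enumerate}[\rm (a)]
\item If $G_\mu=G$ and $\mu$ has finite first moment for a word metric, then no invariant subspace of $\Sub(G)$ containing $H$ is topologically $\mu$-mixing.
\item The action of $G$ on $\overline{\{K\leqslant G\mid\Lambda(K)\ne\partial G\}}$ is faithful and highly topologically transitive.
\end{enumerate}
\end{thm}

In particular, this answers \cite[Question 3.10]{HMO} affirmatively. That question asks for a faithful, highly topologically transitive action of a finitely generated acylindrically hyperbolic group on a compact Polish space which is not $\mu$-mixing for some symmetric $\mu$ with generating support. We do not determine, for a given $\mu$, all the $\mu$-mixing subspaces of $\Sub(G)$; see Remark \ref{rem:max} for a weaker maximality property of $\overline{\por}$.

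\subsection{Random walks}
As in \cite{HMO}, an element $w$ carries a neighborhood of $K$ to a neighborhood of $H$ by means of the subgroup $\langle H,wKw^{-1}\rangle$. There, this subgroup is controlled by the results of Abbott and Hull \cite{AH}, which require bounded steps and a transverse WPD element. We use instead a single point of the trajectory at which ping-pong can be played. Ping-pong of this kind is classical; for subgroups with proper limit sets see Han, Yang and Zou \cite{HYZ}.

We find the point by counting separately the times that are bad for the past and those that are bad for the future. This is in the spirit of the Schottky sets of \cite{BMSS} and of Gou\"ezel's pivotal times \cite{Gou}. However, the only theorem on random walks that we use is convergence to the boundary \cite{MT,Gou}.

\subsection{Organization of the paper}
Section \ref{sec:back} contains preliminaries. Section \ref{sec:por} gives criteria for porosity, and Section \ref{sec:neck} contains the combination theorem. The positive results are proved in Section \ref{sec:mix}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

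\section{Background}\label{sec:back}

\subsection{\texorpdfstring{$\delta$}{delta}-Hyperbolic geometry}
Let $G$ act isometrically on a hyperbolic geodesic space $(S,\d)$ with basepoint $s$, and write $|g|=\d(s,gs)$. The Gromov product $(x|y)_z=\frac12(\d(x,z)+\d(y,z)-\d(x,y))$ is $1$-Lipschitz in each variable, and equals $\d(z,[x,y])$ up to a bounded error. Fix $\delta\ge1$ such that
\begin{equation}\label{eq:hyp}
(y|q)_x\ge\min\{(y|p)_x,(p|q)_x\}-\delta\qquad\text{for all }p,q,x,y\in S.
\end{equation}
We mostly use this in the form
\begin{equation}\label{eq:imp}
(p|y)_x\le t\ \text{ and }\ (p|q)_x>t+\delta\quad\Longrightarrow\quad(q|y)_x\le t+\delta .
\end{equation}
We also need two identities, valid in any metric space:
\begin{gather}
(p|y)_x+(p|x)_y=\d(x,y),\label{eq:sum}\\
(p|q)_y=(p|q)_x+\d(x,y)-(p|y)_x-(q|y)_x.\label{eq:base}
\end{gather}

\begin{lem}\label{lem:align}
If $(x|gs)_s\le t$, $(y|g^{-1}s)_s\le t$ and $|g|>2t+\delta$, then $(x|gy)_s\le t+\delta$ and $(x|gy)_{gs}\le t+\delta$.
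\end{lem}

\begin{proof}
By \eqref{eq:sum}, both $(gs|gy)_s$ and $(s|x)_{gs}$ are at least $|g|-t>t+\delta$. Apply \eqref{eq:imp} at $s$ and at $gs$.
\end{proof}

Two loxodromic elements are \emph{independent} if they have no common fixed point in $\partial S$. The action is \emph{non-elementary} if such a pair exists.

\begin{lem}\label{lem:three}
If the action is non-elementary, there is $C_0\ge\delta$ with the following property. For every $R$ there is a finite set $D_R\subseteq\{f\in G\mid |f|\ge R\}$ such that, for all $g\in G$ and $p,q\in S$, some $f\in D_R$ satisfies $(p|gfs)_{gs}\le C_0$ and $(q|gfs)_{gs}\le C_0$.
\end{lem}

\begin{proof}
Let $f_1,f_2$ be independent, and take $D_R=\{f_1^n,f_1^{-n},f_2^n\}$ with $n$ large. The pairwise Gromov products at $s$ of the three points of $D_Rs$ are at most some $t$ independent of $n$. By \eqref{eq:hyp}, each of $g^{-1}p$ and $g^{-1}q$ has product greater than $t+\delta$ with at most one of these points.
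\end{proof}

A loxodromic element $f$ is \emph{WPD} if for every $r$ there is $N$ such that only finitely many elements of $G$ move both $s$ and $f^Ns$ by at most $r$. It then lies in a unique maximal virtually cyclic subgroup $E_G(f)$, which contains the centralizers of all non-trivial powers of $f$ \cite[Lemma 6.5, Corollary 6.6]{DGO}.

\begin{lem}\label{lem:indep}
Let $f$ be loxodromic and WPD, and let $a\in G\setminus E_G(f)$. For large $n$, the element $f^na$ is loxodromic and independent of $f$.
\end{lem}

\begin{proof}
It is loxodromic by \cite[Lemma 5.5]{HMO}. If it is not independent of $f$, then $a$ fixes an endpoint of $f$, say the attracting one. Hence $\sup_{j\ge0}\d(af^js,f^js)<\infty$. By WPD, two of the elements $f^{-j}af^j$ coincide, so $a\in E_G(f)$, a contradiction.
\end{proof}

In particular, a partially WPD action of a non-virtually-cyclic group is non-elementary.

\subsection{Measures and random walks}
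A measure $\mu$ is \emph{non-elementary} if $\Gamma_\mu$ contains two independent loxodromic elements. Then so is $\check\mu(g)=\mu(g^{-1})$, whose $n$-th convolution power is the law of $w_n^{-1}$. We recall the maximum principle: if a finite measure $\lambda$ on a $G$-space has an atom and $\mu*\lambda=\lambda$, then its heaviest atoms form a finite $G_\mu$-invariant set.

\begin{lem}\label{lem:tight}
Let $\mu$ be non-elementary. Then $|w_n|\to\infty$ almost surely. Moreover, for every $\e>0$ there is $t\ge\delta$ such that
\[
\PP\big((x|w_ns)_s>t\big)\le\e\quad\text{and}\quad\PP\big((x|w_n^{-1}s)_s>t\big)\le\e\qquad\text{for all }x\in S,\ n\ge0.
\]
\end{lem}

\begin{proof}
Almost surely $w_ns$ converges to a point of $\partial S$. This is due to Maher and Tiozzo \cite{MT}; see \cite[Theorem 1.3]{Gou} for the present generality. By the maximum principle, the law of the limit has no atoms. So, for an independent copy $(w_n')$ of the walk, $Z=\sup_n(w_ns|w_n's)_s$ is almost surely finite. By \eqref{eq:hyp}, $\PP((x|w_ns)_s>t)^2\le\PP(Z>t-\delta)$. The same argument applies to $\check\mu$.
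\end{proof}

\section{Porous subgroups}\label{sec:por}

In this section and the next, the action of $G$ on $S$ is non-elementary. For $H\leqslant G$ and $x\in S$, put $O_H(x)=Hs\cup(H\setminus\{1\})x$ and
\[
e_H(x)=\inf_{p,q\in Hs}(p|q)_x,\qquad c_H(x)=\inf_{p,q\in O_H(x)}(p|q)_x .
\]
Thus $e_H(x)$ is, up to a bounded error, the distance from $x$ to the geodesics joining points of $Hs$. The function $c_H$ also detects non-trivial elements of $H$ that almost fix $x$.

Both functions are $H$-invariant, $e_H$ is $1$-Lipschitz, $c_H$ is $3$-Lipschitz, and $c_H\le e_H\le\d(\cdot,Hs)$. If $H$ has quasi-convex orbits, then $e_H\ge\d(\cdot,Hs)-\eta$ for some $\eta\ge0$. Replacing $(H,x)$ by $(aHa^{-1},ax)$ changes either function by at most $2|a|$. Finally,
\begin{equation}\label{eq:limit}
\Lambda(H)=\Lambda(G)\quad\Longrightarrow\quad e_H\text{ is bounded on }Gs .
\end{equation}
Indeed, fix distinct $\xi,\xi'\in\Lambda(G)$, and approximate $g\xi$ and $g\xi'$ by points of $Hs$ to bound $e_H(gs)$ independently of $g$.

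\begin{defn}
Let $P$ be a submonoid of $G$. A subgroup $H$ is \emph{$P$-porous} if for every $r$ there is a finite $F\subseteq P$ such that $\max_{f\in F}e_H(gfs)\ge r$ for all $g\in G$. It is \emph{strongly $P$-porous} if the same holds with $c_H$ in place of $e_H$. We omit $P$ when $P=G$.
\end{defn}

These properties pass to subgroups and to conjugates. The next lemma says that $c_H$ keeps growing as one moves away from $H$.

\begin{lem}\label{lem:out}
If $t\ge\delta$, $c_H(x)>6t$ and $(s|y)_x\le t$, then $c_H(y)\ge c_H(x)+\d(x,y)-8t$.
\end{lem}

\begin{proof}
Put $c=c_H(x)$. For $h\in H\setminus\{1\}$, \eqref{eq:imp} gives $(y|h^{-1}x)_x\le2t$. So, by \eqref{eq:sum}, $(hx|hy)_x\ge\d(x,hx)-2t\ge c-2t$. Applying \eqref{eq:hyp} twice, we get $(p|q)_x\ge c-4t>2t$ for all $p,q\in O_H(y)$. Taking $q=s$ and using \eqref{eq:imp}, we see that $(p|y)_x\le2t$ for all $p\in O_H(y)$. Now apply \eqref{eq:base}.
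\end{proof}

\begin{lem}\label{lem:disp}
Let $H\leqslant G$ and $x,y\in S$.
\begin{enumerate}[\rm (a)]
\item $c_H(x)\ge\min\big\{e_H(x),\ \frac12\inf_{h\in H\setminus\{1\}}\d(x,hx)\big\}-2\delta$.
\item If $t\ge\delta$, $e_H(x)>3t$ and $(s|y)_x\le t$, then every $h\in H$ satisfies
\[
\d(x,hx)\le\max\{6t,\ \d(y,hy)-\d(x,y)+8t\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We claim that, for $h\in H$,
\begin{equation}\label{eq:disp}
(s|hx)_x\ge\min\{e_H(x),\tfrac12\d(x,hx)\}-\delta .
\end{equation}
Put $u=(s|hx)_x$, and suppose that $e_H(x)>u+\delta$. By \eqref{eq:imp}, $(p|hx)_x\le u+\delta$ for all $p\in Hs$. Then \eqref{eq:base} gives $e_H(hx)\ge e_H(x)+\d(x,hx)-2u-2\delta$. Since $e_H(hx)=e_H(x)$, the claim follows. Together with \eqref{eq:hyp}, it implies (a).

For (b), assume that $\d(x,hx)>6t$. By \eqref{eq:disp} and \eqref{eq:imp}, $(y|h^{\pm1}x)_x\le2t$. Hence $\d(x,hy)\ge(hx|hy)_x\ge\d(x,hx)-2t>4t$, and \eqref{eq:imp} gives $(y|hy)_x\le3t$. Therefore
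\[
\d(y,hy)\ge\d(x,y)+\d(x,hy)-6t\ge\d(x,y)+\d(x,hx)-8t.\qedhere
\]
\end{proof}

We turn to criteria for porosity. The finiteness of the set $\Sigma$ in the next proof is a version of \cite[Proposition 4.6]{HMO}.

\begin{lem}\label{lem:ccpor}
Let $H$ be convex cocompact, and let $P$ be a submonoid containing a loxodromic WPD element $f$. If $\langle P\rangle$ has no finite orbit on $H\backslash G$, then $H$ is $P$-porous.
\end{lem}

\begin{proof}
Fix $R$, and let $N$ be given by the WPD property for $2R$. Consider
\[
\Sigma=\{Hu\mid\d(us,Hs)\le R,\ \d(uf^Ns,Hs)\le R\}.
\]
Each coset in $\Sigma$ has a representative with $|u|\le R$. Then $\d(uf^Ns,hs)\le R$ for some $h\in H$ with $|h|\le2R+|f^N|$, and there are finitely many such $h$. If $u$ and $u'$ correspond to the same $h$, then $u^{-1}u'$ moves $s$ and $f^Ns$ by at most $2R$. Hence $\Sigma$ is finite.

A finite $P$-invariant set of cosets is $\langle P\rangle$-invariant. So for each $\sigma\in\Sigma$ there is $p_\sigma\in P$ with $\sigma p_\sigma\notin\Sigma$. Put $F=(\{1\}\cup\{p_\sigma\mid\sigma\in\Sigma\})\cdot\{1,f^N\}$. For every $g$, some point of $gFs$ is at distance more than $R$ from $Hs$. Since $Hs$ is quasi-convex, the lemma follows.
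\end{proof}

\begin{rem}\label{rem:examples}
Taking $P=G$, we see that the members of $\cc$ are porous when the action is partially WPD. Subgroups with bounded orbits are obviously porous. So is every subgroup with quasi-convex orbits that has a transverse element $f$ in the sense of \cite[Definition 5.1]{HMO}: take $F=\{1,f,\dots,f^k\}$ with $k$ large. By \cite[Corollary 7.8]{HMO}, this covers relatively quasi-convex subgroups of infinite index, where $S$ is the relative Cayley graph. By \cite[Lemma 7.11]{HMO}, it covers all finitely generated infinite index subgroups of a finitely generated group with infinitely many ends.
\end{rem}

\begin{prop}\label{prop:strong}
Let $\mu$ be non-elementary. Suppose that $\Gamma_\mu$ contains a loxodromic WPD element $f$, and that every non-trivial element of $G$ has infinitely many $G_\mu$-conjugates. Then for every $r>0$ there are $R$ and a finite set $F\subseteq\Gamma_\mu$ with the following property. For every $g\in G$ there is $q\in F$ such that
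\[
e_H(gs)\ge R\quad\Longrightarrow\quad c_H(gqs)\ge r\qquad\text{for all }H\leqslant G.
\]
In particular, $\Gamma_\mu$-porous subgroups are strongly $\Gamma_\mu$-porous.
\end{prop}

\begin{proof}
Let $t$ be given by Lemma \ref{lem:tight} for $\e=1/10$. Put $C=t+\delta$ and $r_1=2r+4\delta+8C$. Choose $N$ so that the set $E$ of elements moving both $s$ and $f^Ns$ by at most $r_1$ is finite.

For $\gamma\neq1$, the Ces\`aro averages of the laws of $w_m\gamma w_m^{-1}$ tend to zero pointwise. Otherwise a subsequential limit would be a non-zero $\mu$-stationary measure on $G\setminus\{1\}$, contradicting the maximum principle. Hence we can fix $m$ such that
\[
\PP(|w_m|\le2t+\delta)\le\e,\qquad\PP\big(w_mEw_m^{-1}\cap f^{-N}Ef^N\ne\{1\}\big)\le\e .
\]
Take a finite $F_0\subseteq\Gamma_\mu$ with $\PP(w_m\notin F_0)\le\e$, and set
\[
F=F_0f^NF_0f^N,\qquad R=r+5C+2|f^N|+2\max_{p\in F_0}|p|.
\]

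Given $g$, let $p,p'$ be independent copies of $w_m$, and put
\[
x_1=gps,\quad x_2=gpf^Ns,\quad x_3=gpf^Np's,\quad y=gpf^Np'f^Ns.
\]
Condition on $p'$ and apply Lemmas \ref{lem:align} and \ref{lem:tight} to $p$. This shows that $(s|y)_{x_1}\le C$ with probability at least $1-3\e$. Conditioning on $p$ instead, we get $(s|y)_{x_2}\le C$ and $(s|y)_{x_3}\le C$ with probability at least $1-3\e$. As $9\e<1$, there are $p,p'\in F_0$ for which these three inequalities hold and $p'Ep'^{-1}\cap f^{-N}Ef^N=\{1\}$. Put $q=pf^Np'f^N$, so that $y=gqs$.

If $e_H(gs)\ge R$, then $e_H\ge r+5C$ at $x_1,x_2,x_3$ and $y$. Suppose that $h\in H$ moves $y$ by at most $2r+4\delta$. By Lemma \ref{lem:disp}(b), it moves all four points by at most $r_1$. Thus $(gpf^N)^{-1}h(gpf^N)$ lies in $f^{-N}Ef^N\cap p'Ep'^{-1}$, and so $h=1$. Lemma \ref{lem:disp}(a) now gives $c_H(y)\ge r$.
\end{proof}

Without WPD elements we use a packing argument.

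\begin{prop}\label{prop:packing}
Every torsion-free convex cocompact subgroup $H$ with $\Lambda(H)\ne\Lambda(G)$ is strongly porous.
\end{prop}

\begin{proof}
We first prove that $H$ is porous. Fix $R>0$. Since $\Lambda(H)\neq\Lambda(G)$, there is $a\in G$ with $\d(as,Hs)>3R$. Let $B=\{g\in G\mid|g|\le|a|+R\}$, and let $M$ be the number of $h\in H$ with $|h|\le|a|+3R$. Choose a finite set $F\subseteq B$ containing $1$, with $\d(fs,f's)>2R$ for distinct $f,f'\in F$, which either has $M+1$ elements or is maximal with these properties.

Suppose that $gFs$ lies in the $R$-neighborhood of $Hs$. Multiplying $g$ on the left by an element of $H$, we may assume that $|g|\le R$. Distinct points of $gFs$ are then $R$-close to distinct points $hs$ with $h\in H$ and $|h|\le|a|+3R$. So $F$ has at most $M$ elements, and is therefore maximal. As $g^{-1}a\in B$, we have $\d(as,gFs)\le2R$. Hence $\d(as,Hs)\le3R$, a contradiction. Thus $H$ is porous.

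By Lemma \ref{lem:disp}(a), it remains to show that $\inf_{h\in H\setminus\{1\}}\d(y,hy)$ tends to infinity with $\d(y,Hs)$. Take $\eta\ge0$ with $e_H\ge\d(\cdot,Hs)-\eta$, put $\rho=\eta+4\delta$, and let $M'$ be the number of $h\in H$ with $|h|\le2\rho+6\delta$. By $H$-invariance we may assume that $\d(y,Hs)=\d(y,s)>\rho$. Let $x\in[s,y]$ be at distance $\rho$ from $s$, so that $e_H(x)\ge4\delta$.

Suppose that $h\in H$ satisfies $M'\d(y,hy)\le\d(x,y)-2\delta$. Lemma \ref{lem:disp}(b), with $t=\delta$, gives $\d(x,h^jx)\le6\delta$ for $0\le j\le M'$. Hence $|h^j|\le2\rho+6\delta$ for these $j$. Two of these powers coincide, so $h=1$.
\end{proof}

\begin{lem}\label{lem:nonporous}
If a subgroup $P\leqslant G$ is not porous, then every strongly porous subgroup $H$ is strongly $P$-porous.
\end{lem}

\begin{proof}
There is $r_0>0$ such that, for every finite $F\subseteq G$, some $g_0\in G$ satisfies $e_P<r_0$ on $g_0Fs$. Put $t=r_0+\delta$. Given $r>0$, choose $F$ so that $c_H\ge r+8t$ somewhere on each set $gFs$, and take the corresponding $g_0$. For each $f\in F$ pick $p_f,p_f'\in P$ with $(p_fs|p'_fs)_{g_0fs}<r_0$.

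Let $g\in G$, and choose $f\in F$ such that $x=gg_0fs$ has $c_H(x)\ge r+8t$. By \eqref{eq:hyp}, one of the points $y\in\{gp_fs,gp'_fs\}$ satisfies $(s|y)_x\le t$. Then $c_H(y)\ge r$ by Lemma \ref{lem:out}.
\end{proof}

\section{Necks}\label{sec:neck}

\begin{defn}
Let $H,K\leqslant G$ and $w\in G$. Let $C\ge C_0$, with $C_0$ as in Lemma \ref{lem:three}, and let $r\ge100C$. A point $z\in Gs$ is a \emph{$(C,r)$-neck} for $(H,w,K)$ if
\[
(s|ws)_z\le C,\qquad c_H(z)\ge r,\qquad c_K(w^{-1}z)\ge r .
\]
\end{defn}

The definition is symmetric, in that $w^{-1}z$ is then a neck for $(K,w^{-1},H)$.

\begin{prop}\label{prop:neck}
Suppose that $(H,w,K)$ has a $(C,r)$-neck, and let $L=\langle H,wKw^{-1}\rangle$.
\begin{enumerate}[\rm (a)]
\item $L=H*wKw^{-1}$, and $|l|\ge r/2$ for every $l$ in $L\setminus H$ or in $w^{-1}Lw\setminus K$.
\item If $H$ and $K$ are convex cocompact, then so is $L$.
\item $c_L$ is unbounded on $Gs$. In particular, $|G:L|=\infty$ and $\Lambda(L)\neq\Lambda(G)$.
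\item If $H$ and $K$ are strongly porous, then so is $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z$ be the neck. Put $H_1=H$, $H_2=wKw^{-1}$, $s_1=s$, $s_2=ws$ and $\alpha_j(y)=(s_j|y)_z$. Then $\alpha_j\ge r$ on $H_js_j\cup(H_j\setminus\{1\})z$. By \eqref{eq:hyp}, $\min\{\alpha_1,\alpha_2\}\le2C$ everywhere.

Let $\alpha_j(y)\le11C$ and $h\in H_j\setminus\{1\}$. By \eqref{eq:imp}, $(y|h^{-1}z)_z\le12C$. Since $\d(z,hz)\ge r\ge100C$, it follows that
\[
\d(z,hy)\ge\d(z,y)+\tfrac12\d(z,hz)\quad\text{and}\quad(hz|hy)_z\ge r-12C.
\]
Hence $\alpha_j(hy)>r/2$, and so $\alpha_{3-j}(hy)\le2C$. We iterate this. Let $l=l_1\cdots l_k$, $k\ge1$, be an alternating product of non-trivial elements of $H_1$ and $H_2$, with $l_1\in H_i$ and $l_k\in H_j$. Then
\begin{equation}\label{eq:pp}
\alpha_j(y)\le11C\quad\Longrightarrow\quad\alpha_i(ly)>\frac r2\ \text{ and }\ \d(z,ly)\ge\d(z,y)+\frac12\sum_{\nu=1}^k\d(z,l_\nu z).
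\end{equation}
Taking $y=z$, we see that $L=H_1*H_2$. We also obtain (b), since in that case the word length of $l_\nu$ is at most a constant multiple of $\d(z,l_\nu z)$.

Let $\Omega=\{x\in S\mid\alpha_2(hx)\le3C\text{ for all }h\in H\}$. Note that $s\in\Omega$. We claim that
\begin{equation}\label{eq:cross}
x,y\in\Omega,\ l\in L\setminus H\quad\Longrightarrow\quad(x|ly)_{hz}\le4C\ \text{ for some }h\in H.
\end{equation}
Write $l=hl'h'$, where $h,h'\in H$ and $l'$ is an alternating product beginning and ending in $H_2$. Then $\alpha_2(l'h'y)>r/2$ by \eqref{eq:pp}, while $\alpha_2(h^{-1}x)\le3C$. So \eqref{eq:imp} gives \eqref{eq:cross}. For $x=y=s$ we obtain $|l|\ge\d(s,hz)-4C\ge r/2$. By symmetry, this completes (a).

(c) Suppose that $\alpha_1(y),\alpha_2(y)\le11C$. Every $p\in O_L(y)$ has $\alpha_i(p)>r/2$ for some $i$. This is clear for $p\in Hs$, and otherwise follows from \eqref{eq:pp}, applied to $y$ or to a point of $Hs$. Hence $(p|y)_z\le12C$, and \eqref{eq:base} gives $c_L(y)\ge\d(z,y)-24C$. Applying Lemma \ref{lem:three} with $p=s_1$ and $q=s_2$, we conclude that
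\begin{equation}\label{eq:exit}
\d(gs,z)\le9C\quad\Longrightarrow\quad c_L(gfs)\ge R\ \text{ for some }f\in D_{R+33C}.
\end{equation}
As $z\in Gs$, the function $c_L$ is unbounded on $Gs$. The remaining assertions follow from $c_L\le\d(\cdot,Ls)$ and \eqref{eq:limit}.

(d) We first show that
\begin{equation}\label{eq:chamber}
c_L(x)\ge c_H(x)-\d(s,z)-6C\qquad\text{for all }x\in\Omega.
\end{equation}
Each $p\in O_L(x)\setminus O_H(x)$ has the form $ly$ with $y\in\{s,x\}$ and $l\in L\setminus H$. By \eqref{eq:cross}, $(x|p)_{hs}\le4C+\d(s,z)$ for some $h\in H$. So $(hs|p)_x\ge c_H(x)-4C-\d(s,z)$ by \eqref{eq:sum}. Two applications of \eqref{eq:hyp} give \eqref{eq:chamber}.

Fix $R$. Choose a finite $F_1\subseteq G$ such that $c_H\ge R+\d(s,z)+6C$ somewhere on each set $gF_1s$. For $f\in F_1$, let $I_f=\{x\in Gs\mid(s|fs)_x\le3C\}$. Every $x\in I_f$ satisfies $(x|fs)_s\ge\d(s,x)-3C$. Hence $I_f$ is bounded and, by \eqref{eq:hyp}, two of its points are $9C$-close whenever their distances to $s$ differ by at most $1$. So there is a finite $F_2\subseteq G$ such that all the sets $I_f$ lie in the $9C$-neighborhood of $F_2s$. Put $F=F_1\cup F_2D_{R+33C}$.

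Let $g\in G$ and $y=gs$. Since $c_L$ is $L$-invariant, we may assume that $\d(y,z)\le\d(y,Lz)+1$. Suppose first that $\alpha_2(y)\le2C$. Then $\alpha_2(hy)\le2C$ for all $h\in H$. Otherwise $\alpha_1(hy)\le2C$ for some $h\ne1$, and \eqref{eq:pp}, applied to $h^{-1}$ and $hy$, would give $\d(z,y)\ge\d(h^{-1}z,y)+r/2$.

Choose $f\in F_1$ such that $x=gfs$ has $c_H(x)\ge R+\d(s,z)+6C$. If $x\in\Omega$, then $c_L(x)\ge R$ by \eqref{eq:chamber}. If not, then $\alpha_2(hx)>3C$ for some $h\in H$, and \eqref{eq:imp} gives $(hy|hx)_z\le3C$. This means that $(hg)^{-1}z\in I_f$, so $\d(hgf's,z)\le9C$ for some $f'\in F_2$. By \eqref{eq:exit} and $L$-invariance, $c_L\ge R$ somewhere on $gf'D_{R+33C}\,s$. In both cases $c_L\ge R$ somewhere on $gFs$.

The remaining case $\alpha_1(y)\le2C$ is symmetric, since $c_L(x)$ and $c_{w^{-1}Lw}(w^{-1}x)$ differ by at most $2|w|$. It contributes a second finite set, and the union of the two works for all $g$.
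\end{proof}

\section{Random walks and \texorpdfstring{$\mu$}{mu}-mixing actions}\label{sec:mix}

\subsection{Random elements have necks}

\begin{lem}\label{lem:escape}
Let $\mu$ be non-elementary, and let $H$ be strongly $\Gamma_\mu$-porous. Then, for every $r>0$,
\[
\lim_{m\to\infty}\ \sup_{g\in G}\PP\big(c_H(gw_ms)<r\big)=0 .
\]
\end{lem}

\begin{proof}
Fix $\e>0$, and let $t$ be given by Lemma \ref{lem:tight}. Let $\tau$ be the first time $j$ at which $c_H(gw_js)\ge r+8t$. By strong porosity there are $m_0$ and $p>0$ such that, from any position, the walk reaches this level within $m_0$ steps with probability at least $p$. So $\PP(\tau>jm_0)\le(1-p)^j$, uniformly in $g$.

Condition on the trajectory up to time $\tau\le m$. By Lemma \ref{lem:tight}, $(s|gw_ms)_{gw_\tau s}\le t$ with probability at least $1-\e$. In that event $c_H(gw_ms)\ge r$ by Lemma \ref{lem:out}.
\end{proof}

\begin{prop}\label{prop:random}
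For every non-elementary $\mu$ there is $C\ge C_0$ with the following property. Let $H$ be strongly $\Gamma_\mu$-porous, let $K$ be strongly $\Gamma_\mu^{-1}$-porous, and let $r\ge100C$. Then there is $m$ such that, for all $a,b\in G$ and $n\ge4m$, the triple $(H,aw_nb,K)$ has a $(C,r)$-neck with probability at least $1-2^{2-n/m}$.
\end{prop}

\begin{proof}
Let $t$ be given by Lemma \ref{lem:tight} for $\e=2^{-10}$, and put $C=\max\{C_0,t+\delta\}$. By Lemma \ref{lem:tight}, and Lemma \ref{lem:escape} for $\mu$ and $\check\mu$, there is $m$ such that each of the events
\[
|w_m|\le2t+\delta,\qquad c_H(gw_ms)<r,\qquad c_K(gw_m^{-1}s)<r
\]
has probability at most $\e$, for every $g\in G$.

Let $k=\lfloor n/m\rfloor\ge4$. Conditioning on the last $n-km$ steps and absorbing them into $b$, we may write $w=aw_nb$ as $ag_1\cdots g_kb$, where the $g_i$ are independent copies of $w_m$. Put $u_i=ag_1\cdots g_i$ and $v_i=g_i\cdots g_kb$, with $u_0=a$ and $v_{k+1}=b$. Call $i\in\{1,\dots,k\}$ \emph{bad for the past} if
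\[
c_H(u_is)<r\quad\text{or}\quad(u_{i-1}^{-1}s|g_is)_s>t,
\]
and \emph{bad for the future} if
\[
c_K(v_i^{-1}s)<r\quad\text{or}\quad(v_{i+1}s|g_i^{-1}s)_s>t\quad\text{or}\quad|g_i|\le2t+\delta .
\]

The first event depends only on $g_1,\dots,g_i$, and has probability at most $2\e$ given $g_1,\dots,g_{i-1}$. The second depends only on $g_i,\dots,g_k$, and has probability at most $3\e<2^{-8}$ given $g_{i+1},\dots,g_k$. So any prescribed $j$ indices are all bad for the past with probability at most $2^{-8j}$, and likewise for the future. Summing over subsets, the probability of having at least $k/4$ bad indices of a given kind is at most $2^k2^{-2k}=2^{-k}$.

Thus, outside an event of probability $2^{1-k}\le2^{2-n/m}$, there are fewer than $k/4$ bad indices of each kind. Since $k-1\ge3k/4$, there is then $i\ge2$ such that $i-1$ and $i$ are not bad for the past and $i$ is not bad for the future. Put $z=u_{i-1}s$. We have $c_H(z)\ge r$ and $c_K(w^{-1}z)=c_K(v_i^{-1}s)\ge r$. Finally, Lemma \ref{lem:align} gives
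\[
(s|ws)_z=(u_{i-1}^{-1}s|g_iv_{i+1}s)_s\le t+\delta\le C.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$\mu$}{mu}-mixing actions}

\begin{thm}\label{thm:general}
Let $\mu$ be non-elementary, and let $\mathcal C$ be one of the following families:
\begin{enumerate}[\rm (i)]
\item $\cc$;
\item the torsion-free convex cocompact subgroups $H$ with $\Lambda(H)\neq\Lambda(G)$;
\item the strongly porous subgroups.
\end{enumerate}
If every member of $\mathcal C$ is strongly $\Gamma_\mu$-porous and strongly $\Gamma_\mu^{-1}$-porous, then the action of $G$ on $\overline{\mathcal C}$ is exponentially $\mu$-mixing.
\end{thm}

\begin{proof}
Let $U,V\subseteq\overline{\mathcal C}$ be non-empty and open, and pick $K\in U\cap\mathcal C$ and $H\in V\cap\mathcal C$. There is a finite set $\mathcal F\subseteq G$ such that members of $\mathcal C$ agreeing with $K$ on $\mathcal F$ lie in $U$, and those agreeing with $H$ on $\mathcal F$ lie in $V$. Take $C$ from Proposition \ref{prop:random}, and choose $r\ge100C$ with $r/2>|g|$ for all $g\in\mathcal F$.

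Suppose that $(H,w,K)$ has a $(C,r)$-neck. By Proposition \ref{prop:neck}, $L=\langle H,wKw^{-1}\rangle$ belongs to $\mathcal C$, and moreover $L\in V$ and $w^{-1}Lw\in U$. Hence $w\in N(U,V)$. Proposition \ref{prop:random} gives the required estimate.
\end{proof}

The converse statements rest on the following observation.

\begin{lem}\label{lem:obstruction}
Let $X\subseteq\Sub(G)$ be invariant and contain $\{1\}$. If a non-trivial finitely generated $H\in X$ has only finitely many $G_\mu$-conjugates, then the action on $X$ is not topologically $\mu$-mixing.
\end{lem}

\begin{proof}
The sets $U=\{L\in X\mid H\leqslant L\}$ and $V=X\setminus U$ are open and non-empty. The normalizer $G_0$ of $H$ in $G_\mu$ preserves $U$, so it is disjoint from $N(U,V)$. The walk induces a doubly stochastic Markov chain on the finite set $G_0\backslash G_\mu$. Therefore $\limsup\PP(w_n\in G_0)>0$.
\end{proof}

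\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $f\in\Gamma_\mu$ be loxodromic and WPD. Clearly (b) implies (a), and (a) implies (c) by Lemma \ref{lem:obstruction}.

Suppose that (d) fails, as witnessed by a finite index subgroup $G_0\leqslant G_\mu$. If $G_0\leqslant H\in\cc$, then $H$ is non-trivial and normalized by $G_0$. If $G_0$ centralizes $\gamma\ne1$, then $\gamma\in E_G(f)$, so $\langle\gamma\rangle\in\cc$, and $G_0$ normalizes $\langle\gamma\rangle$. In both cases (c) fails. Hence (c) implies (d).

Assume (d). Since $E_G(f)\in\cc$, the support of $\mu$ is not contained in $E_G(f)$. By Lemma \ref{lem:indep}, $\mu$ is non-elementary. By (d), $G_\mu$ has no finite orbit on $G\setminus\{1\}$ under conjugation, nor on $H\backslash G$ for any $H\in\cc$. Lemma \ref{lem:ccpor} and Proposition \ref{prop:strong}, applied to $\mu$ and to $\check\mu$, verify the hypothesis of Theorem \ref{thm:general}(i). This gives (b).
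\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
Let $S$ be a Cayley graph of $G$. If the support of $\mu$ lies in a member of $\cc$, it lies in a non-trivial one, and Lemma \ref{lem:obstruction} applies.

Suppose that it does not. Torsion subgroups of $G$ are finite, so $\Gamma_\mu$ contains an element of infinite order, which is loxodromic and WPD. It remains to check (d). Centralizers and finite intersections of quasi-convex subgroups are quasi-convex \cite[III.$\Gamma$.4.13--4.14]{BH}, and centralizers of non-trivial elements have infinite index in $G$. So if (d) fails, a finite index subgroup of $G_\mu$ lies in some $H\in\cc$. Then $H'=\bigcap_{g\in G_\mu}gHg^{-1}$ is a finite intersection, so $H'\in\cc$. It has finite index in the subgroup $H'G_\mu$. Hence $H'G_\mu\in\cc$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:porous}]
All non-trivial conjugacy classes of $G$ are infinite \cite[Theorem 2.35]{DGO}. By Proposition \ref{prop:strong}, applied to any measure of full support, porous subgroups are strongly porous. So (a) follows from Theorem \ref{thm:general}(iii).

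In (b), $\Gamma_\mu=G_\mu$ is finitely generated. If it is porous, apply Lemma \ref{lem:obstruction} to $G_\mu$, or to a loxodromic cyclic subgroup if $G_\mu=\{1\}$. Suppose that it is not porous. A group acting acylindrically has bounded orbits, or is virtually cyclic and contains a loxodromic element, or is non-elementary \cite[Theorem 1.1]{Osi}. Remark \ref{rem:examples} excludes the first two cases for $G_\mu$. Now apply Lemma \ref{lem:nonporous} and Theorem \ref{thm:general}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noWPD}]
Combine Proposition \ref{prop:packing} with Theorem \ref{thm:general}(ii).
\end{proof}

\begin{rem}\label{rem:max}
In Theorem \ref{thm:porous}(b), $X$ is the largest invariant subspace with more than one point that is $\mu$-mixing for all $\mu$ with finite symmetric support and non-porous $G_\mu$. Indeed, let $X'$ be invariant, with more than one point, and let $L\in X'\setminus X$. Some finitely generated $P\leqslant L$ is not porous. Choose disjoint non-empty open sets $U\ni L$ and $V$ in $X'$, with all members of $U$ containing $P$. Then $P\cap N(U,V)=\emptyset$, so $X'$ is not $\mu$-mixing when $G_\mu=P$.
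\end{rem}

\begin{ex}\label{ex:elliptic}
Let $D=\langle b\mid b^2\rangle*\mathbb Z$, let $G=D*\mathbb Z$ act on the Bass--Serre tree $S$ of the latter splitting, and let $\Gamma_\mu=D$. The action is acylindrical, and $D$ fixes a vertex. If a finite index subgroup of $D$ normalizes a convex cocompact subgroup $H$, then by properness every element of $H$ has finitely many $D$-conjugates. So $H=\{1\}$, and condition (c) of Theorem \ref{thm:criterion} holds.

However, let $U=\{L\in\overline{\cc}\mid b\in L\}$. For $g\in D\setminus\langle b\rangle$, the group $\langle b,gbg^{-1}\rangle$ is infinite and fixes a vertex. So it lies in no convex cocompact subgroup, and in no limit of such subgroups. Hence $N(U,U)\cap D=\langle b\rangle$, and condition (a) fails.
\end{ex}

\section{Subgroups with proper limit sets}\label{sec:counter}

In this section we prove Theorem \ref{thm:counter}. We use the following facts about Thompson's group $T$ (see \cite{CFP}). It is finitely presented and acts by orientation-preserving homeomorphisms of the circle. The action on the set $Y$ of dyadic points is $2$-transitive, and the stabilizer $T_0$ of a point $o\in Y$ is finitely generated.

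There is no $T$-invariant mean on $Y$. Indeed, all half-open arcs with distinct dyadic endpoints would have the same mean, while the circle is a disjoint union of two such arcs and also of three.

\subsection{The construction}
Take a finite presentation of $T$ whose generators include generators of $T_0$. The construction of Rips \cite{Rip} gives an epimorphism $Q\to T$ with $2$-generated kernel, where $Q=\langle\mathcal S\mid\mathcal R\rangle$ is a finite $C'(1/6)$ presentation with long relators, none of which is a proper power. The preimage $Q_0$ of $T_0$ is generated by a subset $\mathcal S_0\subseteq\mathcal S$. We identify $Y$ with $Q/Q_0$. Applying the same idea again, set
\[
G=\big\langle\mathcal S,a,b\ \big|\ \mathcal R,\ \ q^{\epsilon}cq^{-\epsilon}=W_{q,\epsilon,c}\quad(q\in\mathcal S_0,\ \epsilon=\pm1,\ c\in\{a,b\})\big\rangle .
\]
Here the words $W_{q,\epsilon,c}$ have the form $ab^jab^{j+1}\cdots ab^{j+100}$, with large, pairwise disjoint ranges of exponents. Old and new relators share only pieces of length one, so this presentation is again $C'(1/6)$ without proper powers. Thus $G$ is torsion-free and hyperbolic, and $a\ne1$. It is non-elementary because it maps onto $T$.

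Killing $a$ and $b$ defines a retraction $\rho\colon G\to Q$. The subgroup $A=\langle a,b\rangle$ is normalized by $Q_0$, and $A\cap Q=\{1\}$. Let $B$ be the quotient of $Q_0*F(a,b)$ by the new relations. It retracts onto $Q_0$, so $G=Q*_{Q_0}B$.

For $y=qo\in Y$, with $q\in Q$, the subgroup $A_y=qAq^{-1}$ is well defined. Put
\[
H_0=\langle A_y\mid y\ne o\rangle,\qquad H=H_0Q_0 .
\]
Since $Q_0$ is transitive on $Y\setminus\{o\}$, the subgroup $H$ is generated by $Q_0$ and a single $A_y$. So it is finitely generated.

\begin{lem}\label{lem:proper}
We have $a\notin H$ and $\Lambda(H)\ne\partial G$.
\end{lem}

\begin{proof}
Let $v$ be the vertex of the Bass--Serre tree of $Q*_{Q_0}B$ with stabilizer $Q$. Its neighbors $v_y$ are indexed by $y\in Y$, and $A_y$ fixes $v_y$. Let $\mathcal T$ be the component of the complement of $v$ that contains $v_o$.

If $a_i\in A_{y_i}\setminus\{1\}$ and $y_i\ne y_{i+1}$, then the path
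\[
v,\ v_{y_1},\ a_1v,\ a_1v_{y_2},\ a_1a_2v,\ \dots,\ a_1\cdots a_kv
\]
has no backtracking. Hence $Hv=H_0v$ is disjoint from $\mathcal T$, while $av\in\mathcal T$. So $a\notin H$. Moreover, if $g=aa'$ with $1\ne a'\in A_y$ and $y\ne o$, then for $n\ge1$ the vertex $g^nv$ lies in $\mathcal T$, at distance $4n$ from $v$.

Consider a geodesic word in $\mathcal S\cup\{a,b\}$ representing $h\in H$. Each generator moves $v$ by $0$ or $2$. If some prefix sends $v$ into $\mathcal T$, then the first later prefix that does not must fix $v$. This later prefix represents an element of $Q$ and contains a letter $a^{\pm1}$ or $b^{\pm1}$. Applying $\rho$ shortens it, which is impossible.

Therefore every vertex of a geodesic $[1,h]$ in the Cayley graph is at distance at least $2n$ from $g^n$, for all $n\ge1$. By stability of quasi-geodesics, the attracting point of $g$ does not lie in $\Lambda(H)$.
\end{proof}

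\subsection{Transitivity without mixing}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(a) For each $g\in G$ fix a geodesic word, of length $\|g\|$, and let $Y_g$ consist of the points $\rho(u)o$, where $u$ runs over its prefixes. Then $|Y_g|\le\|g\|+1$, $\rho(g)o\in Y_g$, and
\[
g=n_g\rho(g)\quad\text{with}\quad n_g\in\langle A_y\mid y\in Y_g\rangle .
\]

Write $w_n=g_1\cdots g_n$. For $q\in Q$, put $q_i=q\rho(w_i)$. The points $q_i^{-1}o$ form a Markov chain on $Y$ starting at $q^{-1}o$. Let $\Pi$ be its transition operator on $\ell^2(Y)$, and let $\mathcal G(x,y)$ be the expected number of visits to $y$ starting from $x$.

We have $\|(I+\Pi)/2\|<1$. Otherwise $\ell^2(Y)$ would have almost invariant vectors for the support of $\mu$, hence for $G_\mu=G$, and $Y$ would carry a $T$-invariant mean. Comparing with the lazy chain, we see that $\mathcal G$ is the kernel of the bounded operator $\frac12\sum_n((I+\Pi)/2)^n$. So $\mathcal G$ is bounded and, for each $y$, $\mathcal G(x,y)\to0$ as $x$ leaves finite sets.

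Since $g_{i+1}$ is independent of $q_i$,
\[
\PP\big(o\in q_iY_{g_{i+1}}\text{ for some }i\ge0\big)\le\sum_{g\in G}\mu(g)\sum_{y\in Y_g}\mathcal G(q^{-1}o,y).
\]
As $\sum\mu(g)|Y_g|<\infty$, dominated convergence allows us to choose $q$ for which the right-hand side is at most $1/2$. On the complementary event, for every $n\ge1$, we have $q_no\ne o$ and
\[
qw_n=\Big(\prod_{i=0}^{n-1}q_i\,n_{g_{i+1}}q_i^{-1}\Big)q_n\in H_0q_n .
\]
Hence $qw_naw_n^{-1}q^{-1}\in H_0$, and so $w_naw_n^{-1}\in q^{-1}Hq$.

Now let $X$ be an invariant subspace containing $H$. The sets
\[
U=\{L\in X\mid a\notin L\},\qquad V=\{L\in X\mid q^{-1}Hq\leqslant L\}
\]
are open, and they are non-empty since $H\in U$ and $q^{-1}Hq\in V$. On the event above, $w_nLw_n^{-1}\in V$ forces $a\in L$. Thus $\PP(w_n\in N(U,V))\le1/2$ for all $n\ge1$.

(b) Let $S$ be the Cayley graph of $G$, and let $s=1$. An element acting trivially normalizes every cyclic subgroup. So it fixes the endpoints of all loxodromic elements, and is therefore trivial.

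Let $U_i,V_i$, $1\le i\le k$, be non-empty open sets. Pick $K_i\in U_i$ and $H_i\in V_i$ with proper limit sets. These limit sets are nowhere dense. Indeed, if $\Lambda(K)$ has interior points, one of them is the repelling point of an element of $K$, and iterating this element gives $\Lambda(K)=\partial G$.

Letting $g$ tend to a point outside all the $\Lambda(H_i)$ and $\Lambda(K_i)$, we make all the numbers $e_{H_i}(g)$ and $e_{K_i}(g)$ tend to infinity. By Proposition \ref{prop:strong}, applied to a measure of full support, there are elements $u\in G$ at which all the functions $c_{H_i}$ and $c_{K_i}$ are simultaneously as large as we wish.

By Lemmas \ref{lem:align} and \ref{lem:tight}, there are $C\ge C_0$ and a finite set $F_0\subseteq G$ such that, for every $x\in S$, some $p\in F_0$ satisfies $(x|px)_s\le C$. Given $r\ge100C$, choose $u$ at which all the above functions exceed $r+3\max_{p\in F_0}|p|$. Choose $p\in F_0$ for $x=u^{-1}$, and put $w=upu^{-1}$. Then $(s|ws)_u\le C$, and $w^{-1}u=up^{-1}$ is at distance $|p|$ from $u$. So $u$ is a $(C,r)$-neck for every triple $(H_i,w,K_i)$.

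By Proposition \ref{prop:neck}, each $L_i=\langle H_i,wK_iw^{-1}\rangle$ has proper limit set and, if $r$ is large enough, $L_i\in V_i$ and $w^{-1}L_iw\in U_i$. Hence $w\in\bigcap_iN(U_i,V_i)$.
\end{proof}

\end{document}
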